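# The extension criterion of Guillén and Navarro Aznar without hyperresolutions

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a field of characteristic zero and $X$ a variety over $k$. Hironaka's theorem [H] gives a smooth variety $R$, proper over $X$ and isomorphic to $X$ outside a closed subset $Y$ of smaller dimension. The value on $X$ of a cohomology theory with descent is then dictated by its values on $R$, on $Y$ and on the inverse image $W$ of $Y$. Guillén and Navarro Aznar [GN1] proved that these dictated values are consistent whenever the theory satisfies the blow-up formula on smooth schemes. Write $\mathbf{Sch}$ for the category of separated $k$-schemes of finite type and $\mathbf{Sm}$ for the smooth ones. For complexes over an abelian category $\mathbf A$, their result is the following.

**Theorem.** *Let $G:\mathbf{Sm}\to C^b(\mathbf A)$ be a contravariant functor. Suppose that*
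$$G(X)\longrightarrow \mathbf s\big(G(Y)\oplus G(X')\to G(Y')\big)$$
*is a quasi-isomorphism whenever $X'\to X$ is the blow-up of a smooth closed subscheme $Y$, with inverse image $Y'$. Then $G$ has an essentially unique extension $\mathbf{Sch}\to D^b(\mathbf A)$ with the same property for every proper morphism $X'\to X$ that is an isomorphism outside a closed subscheme $Y$.*

Their applications to rational homotopy and to Chow motives need a more general statement, [GN1, (2.2)]. There the target is a descent category, possibly non-additive, and $G$ is given only up to homotopy on each finite diagram. We give a new proof of that statement, uniqueness included. Two conventions that are tacit in [GN1] and explicit in the published version [GN2] are spelled out in (1.1) and (1.3).

The proofs in [GN1] and [GN2] rest on the theory of cubical hyperresolutions [HC]: their existence, the comparison of any two of them, and resolutions of resolutions. Murayama's generalization [M] follows this route and uses weak factorization; see also [B] for a recent use of hyperresolutions with $\infty$-categorical targets.

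A second route goes through Voevodsky's cd-structures [V1], [V2], as in Kuijper's work [K]. One checks that two cd-structures are complete, regular and suitably bounded, applies a Brown–Gersten theorem, and compares the two categories of hypersheaves. This treats coherent functors with values in a complete $\infty$-category, and does not give the statement for descent categories.

The proof below uses neither theory. It extends $G$ one dimension at a time by the single formula
$$G(X)=\mathbf s\big(G(R)\to G(W)\leftarrow G(Y)\big),$$
in which $Y$ and $W$ are left singular. Two observations make this work.

First, an induction on dimension says nothing about morphisms from a large smooth scheme to a small singular one, but the formula contains no such morphism. We therefore delete those morphisms from the category and keep two copies of each small smooth scheme.

Second, if one resolves the closure of *every* point of a diagram and then selects finitely many points, each of the two choices ranges over a directed set. Functoriality is then formal.

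To my knowledge these two devices are new in this context. The other ingredients are borrowed. The squares $(W,R;Y,X)$ are essentially the 2-resolutions of [HC, Exp. I], as is the idea of resolving the images of components in order to resolve a diagram. Induction on dimension, and the double use of the Chow–Hironaka lemma in (2.3.2), come from [GN1, (2.3)]. The only results we quote are two theorems of Hironaka, stated in (2.1).

Section 1 contains the formal preliminaries and Section 2 the proof.

## 1. Descent categories

**(1.1)** Let $\mathbf D$ be a descent category [GN1, (1.4)]. We recall the part of the structure that we use.

There is a class $E$ of morphisms, the quasi-isomorphisms, which are exactly the morphisms that become invertible in $Ho\,\mathbf D=E^{-1}\mathbf D$. We write $Ho(\mathbf D^I)$ for the localization of $\mathbf D^I$ at the vertexwise quasi-isomorphisms. There is a final object $O$, and there are *simple* functors $\mathbf s$ on cubical diagrams. We need them only on arrows, on cospans $A\to C\leftarrow B$, and on products of these shapes. An object is *acyclic* if it is quasi-isomorphic to $O$, and a square is acyclic if its simple is. (In [GN2] the initial object plays the role of $O$; this changes nothing below.) The following hold.

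- **(S3)** An arrow is in $E$ if and only if its simple is acyclic.
- **(S4)** The functors $\mathbf s$ send vertexwise quasi-isomorphisms into $E$.
- **(S5)** The simple over a product of two shapes is naturally quasi-isomorphic to each of the two iterated simples.
- **(Aug)** There is a natural morphism $P\to\mathbf s(P=P=P)$. A square with initial vertex $P$ and remaining cospan $A\to C\leftarrow B$ thus has an *augmentation* $\varepsilon:P\to\mathbf s(A\to C\leftarrow B)$. The square is acyclic if and only if $\varepsilon\in E$.

Property (Aug) is absent from the list in [GN1, (1.4)]. It is used there whenever acyclicity of an augmented diagram is turned into a quasi-isomorphism, as in [GN1, (2.3.3)]. It is axiom (CD8) of [GN2, (1.5.3)]; see also [PR, §2.1].

**(1.2) Proposition.** *In a descent category:*

1. *A square in which two parallel arrows are in $E$ is acyclic.*
2. *Let $(A\to C\leftarrow B)\to(A'\to C'\leftarrow B')$ be a morphism of cospans. If $B\to B'$ is in $E$ and the square formed by $A,C,A',C'$ is acyclic, the induced morphism of simples is in $E$. The same holds with $A$ and $B$ exchanged.*
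3. *Consider a morphism from $A\to B\to C$ to $A'\to B'\to C'$ whose square on $B,C$ is acyclic. Then the square on $A,B$ is acyclic if and only if the square on $A,C$ is.*
4. *The vertexwise simple of a cospan of acyclic squares is an acyclic square.*

*Proof.* View a square, in either direction, as a morphism of arrows $u\to v$. By (S3) and (S5), it is acyclic if and only if $\mathbf s(u)\to\mathbf s(v)$ is in $E$. This gives (1) by (S4), and (3) by two-out-of-three.

For (2), put $F_A=\mathbf s(A\to A')$, and define $F_B$ and $F_C$ likewise. By (S3) and (S5) we must show that $\mathbf s(F_A\to F_C\leftarrow F_B)$ is acyclic. Since $F_A\to F_C$ is in $E$, this object is quasi-isomorphic to $\mathbf s(F_C=F_C\leftarrow F_B)$. By (1) and (Aug), the latter is quasi-isomorphic to $F_B$, which is acyclic.

In (4), the simple of the resulting square is quasi-isomorphic to $\mathbf s(O=O=O)$ by (S5) and (S4), hence to $O$ by (1) and (Aug). ∎

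**(1.3)** A *type* is a category with finitely many arrows and no cycle of non-identity arrows. A *diagram* of type $I$ in a category $\mathbf C$ is a functor $X:I^{op}\to\mathbf C$. A morphism of diagrams $X\to X'$ is a pair consisting of an embedding $u:I\to I'$ and a natural transformation $f:X\to u^*X'$. This defines a category $\mathrm{Diag}(\mathbf C)$. One may also allow all functors $u$, with no change in what follows.

A *rectified functor* $G$ on $\mathbf C$ assigns to each diagram $X$ of type $I$ an object $G(X)$ of $Ho(\mathbf D^I)$. To each $(u,f)$ it assigns, functorially, a morphism $u^*G(X')\to G(X)$. Two conditions are imposed.

- **(type)** The morphisms $u^*G(X')\to G(u^*X')$ are isomorphisms.
- **(tot)** Let $f$ be a natural transformation of diagrams of type $I$, viewed as a diagram $\mathrm{tot}(f)$ of type $I\times\{0<1\}$. Then these isomorphisms identify the arrow of $Ho(\mathbf D^I)$ underlying $G(\mathrm{tot}f)$ with $G(f)$.

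These are the functors of [GN1, (2.1), (2.2)], which are natural in $I$ and commute with *type* and *tot*. The word "rectified" is from [GN2]. Their morphisms are the natural transformations that are the identity on types. An ordinary contravariant functor $\mathbf C\to\mathbf D$, applied vertexwise, is an example.

The image of a diagram under $G$ is a true diagram of $\mathbf D$. By (type) and (tot), its faces and the arrows between them represent the images of the corresponding faces and arrows. Moreover, $\mathbf s$ and $\varepsilon$ pass to the localized categories by (S4). We shall use two consequences without comment:

- Proposition (1.2) applies to images under $G$.
- $G(f)$ is invertible as soon as it is invertible at every vertex. The same holds for $\mathbf sG(f)$ when $f$ is a morphism of diagrams of spans.

We say that $G$ is *acyclic on* a square if the image of that square is acyclic.

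The following standard lemma disposes of auxiliary choices. Given a functor $\pi:\mathcal A'\to\mathcal A$, call an arrow of $\mathcal A'$ *vertical* if it lies over an identity.

**(1.4) Lemma.** *Let $\pi$ be faithful, and suppose that:*

1. *each fibre is nonempty, and any two of its objects have vertical arrows to a third;*
2. *each arrow $a\to b$ of $\mathcal A$ has a lift starting at any given object over $a$.*

*Then composition with $\pi$ is an equivalence from functors on $\mathcal A$ to functors on $\mathcal A'$ that invert the vertical arrows. The same holds under the dual hypotheses.*

*Proof.* Let $K$ invert the vertical arrows. The fibre over $a$ is a directed preordered set, so the objects $K(a')$, for $a'$ over $a$, are canonically isomorphic. Let $\bar K(a)$ be their common value, and define $\bar K(f)$ by means of a lift of $f$.

Given two lifts $a_1'\to b_1'$ and $a_2'\to b_2'$, the hypotheses provide a third lift $a'_3\to b'_3$ with vertical arrows $a'_j\to a'_3$ and $b'_j\to b'_3$ for $j=1,2$. The resulting squares commute because $\pi$ is faithful. So $\bar K(f)$ is well defined, and $\bar K$ respects composition by (2).

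Finally, a natural transformation $\bar K\pi\to\bar L\pi$ is constant on fibres by (1). It comes from a unique natural transformation $\bar K\to\bar L$ by (2). ∎

## 2. The extension criterion

**(2.1)** All schemes are objects of $\mathbf{Sch}$, and $\dim\emptyset=-1$. We use the following theorems of Hironaka ([H], Main Theorem I and pp. 144–145).

- **(H1)** Every integral scheme $V$ has a *resolution*, that is, a proper birational morphism $R\to V$ with $R$ smooth and integral.
- **(H2)** If $V'\to V$ is a proper birational morphism of smooth integral schemes, some composite $V''\to V$ of blow-ups along smooth nowhere dense centres factors through $V'$.

We write $(Y',X';Y,X)$ for a commutative square
$$\begin{array}{ccc}Y'&\longrightarrow&X'\\ \downarrow&&\ \ \downarrow{\scriptstyle f}\\ Y&\longrightarrow&X.\end{array}$$
Suppose that the horizontal arrows are closed immersions and that $f$ is proper. The square is a *proper relative isomorphism* if it is cartesian and $X'-Y'\to X-Y$ is an isomorphism. We call it *distinguished* if this holds up to nilpotents, that is, if $Y'=f^{-1}(Y)$ as sets and $(X'-Y')_{red}\to(X-Y)_{red}$ is an isomorphism.

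**(2.2) Theorem** (Guillén–Navarro Aznar). *Let $\mathbf D$ be a descent category and $G$ a rectified functor on $\mathbf{Sm}$ satisfying*

- **(F3)** *$G$ is acyclic on the blow-up square of every closed immersion $Y\to X$ of smooth schemes.*

*Then $G$ extends to a rectified functor $G'$ on $\mathbf{Sch}$ satisfying*

- **(D)** *$G'$ is acyclic on every proper relative isomorphism.*

*More precisely, restriction is an equivalence from the category of rectified functors on $\mathbf{Sch}$ satisfying* (D) *to the category of rectified functors on $\mathbf{Sm}$ satisfying* (F3).

The centre in (F3) may contain components of $X$, which the blow-up deletes. For this reason we do not need the additivity hypotheses (F1) and (F2) of [GN1].

**(2.3) Proof of (2.2).** For $0\le n\le\infty$, define a category $\mathbf C_n$ with two kinds of objects:

- the schemes of dimension $<n$, called *unmarked*;
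- a *marked* copy $[T]$ of each smooth scheme $T$, of any dimension.

The morphisms are those of the underlying schemes, except that **there is no morphism from a marked object to an unmarked one**. A *theory* on $\mathbf C_n$ is a rectified functor that

- **(T1)** satisfies (F3) on the marked objects;
- **(T2)** inverts the identity map $T\to[T]$, for each smooth $T$ of dimension $<n$;
- **(T3)** is acyclic on the distinguished squares of unmarked objects.

We shall prove the following assertion for each finite $n\geq 0$.

**$(\mathrm{Ext}_n)$** *Restriction is an equivalence from theories on $\mathbf C_{n+1}$ to theories on $\mathbf C_n$.*

**(2.3.1) The assertions $(\mathrm{Ext}_n)$ imply the theorem.** Every diagram of $\mathbf C_\infty$ lies in some $\mathbf C_n$ with $n$ finite. By successive extension, restriction is therefore an equivalence from theories on $\mathbf C_\infty$ to theories on $\mathbf C_0$. It remains to identify these two categories.

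The only unmarked object of $\mathbf C_0$ is $\emptyset$, and a theory inverts $\emptyset\to[\emptyset]$. So theories on $\mathbf C_0$ are equivalent to rectified functors on $\mathbf{Sm}$ satisfying (F3).

Let $G'$ be a rectified functor on $\mathbf{Sch}$ satisfying (D). It is acyclic on $(X_{red},X_{red};X_{red},X)$ and on the constant square $X_{red}$. Comparing the two augmentations shows that $G'$ inverts $X_{red}\to X$. A distinguished square has the same reduction as the proper relative isomorphism defined by $X'_{red}\to X_{red}$ and $Y_{red}$, so $G'$ is acyclic on it.

Thus $G'$ defines a theory on $\mathbf C_\infty$ by forgetting the marks. By (T2), restriction to the unmarked objects is a quasi-inverse to this operation. The theorem follows.

From now on, fix a finite $n$ and a theory $G$ on $\mathbf C_n$.

**(2.3.2) Presentations.** Let $X$ be a scheme of dimension $\le n$. A *presentation* $(R,Y)$ of $X$ consists of a proper morphism $R\to X$ with $R$ smooth and a closed subscheme $Y\subset X$, such that $Y$ and $W=R\times_XY$ have dimension $<n$ and $(W,R;Y,X)$ is distinguished. The span $[R]\leftarrow W\to Y$ lies in $\mathbf C_n$, so we may put
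$$P(R,Y)=\mathbf sG\big([R]\leftarrow W\to Y\big).$$
A morphism of presentations $(R',Y')\to(R,Y)$ is an $X$-morphism $g:R'\to R$ together with an inclusion $Y'\subset Y$.

**Lemma.** *Every morphism of presentations induces an isomorphism $P(R,Y)\to P(R',Y')$.*

*Proof.* (a) Let $Y\subset Y_1$ with $Y_1$ closed of dimension $<n$. Then $(R,Y_1)$ is a presentation, and $(W,W_1;Y,Y_1)$ is a distinguished square of $\mathbf C_n$. By (T3) and (1.2)(2), the morphism $P(R,Y_1)\to P(R,Y)$ is invertible. Hence the validity of the lemma for $g$ does not depend on $Y$ and $Y'$. We may take $Y'=Y$ and enlarge it at will in dimension $<n$.

(b) Let $g:R'\to R$ be the blow-up of a smooth centre $Z$ of dimension $<n$, with exceptional divisor $Z'$. Enlarge $Y$ to contain the image of $Z$. Then $(R',Y)$ is a presentation, and we have a diagram in $\mathbf C_n$:
$$\begin{array}{ccccc}Z'&\to&W'&\to&[R']\\ \downarrow&&\downarrow&&\downarrow\\ Z&\to&W&\to&[R].\end{array}$$
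The functor $G$ is acyclic on the left square by (T3), and on the outer square by (T1) and (T2). By (1.2)(3) it is acyclic on the right square. So $g$ induces an isomorphism, by (1.2)(2).

(c) Let $g$ be arbitrary. It is proper, and it is an isomorphism outside closed subsets of dimension $<n$. Delete the components of $R$ of dimension $<n$ by blowing them up, and apply (H2) to the others. This gives a morphism of presentations $h:R''\to R'$ such that $gh$ is a composite of blow-ups as in (b). The same argument, applied to $h$, gives $l:R'''\to R''$ such that $hl$ is such a composite.

Thus $h^*g^*$ and $l^*h^*$ are invertible. The morphism $h^*$ has a right inverse and a left inverse, so it is invertible, and therefore so is $g^*$. ∎

**(2.3.3) Construction of the extension $G^+$.** Let $X$ be a diagram of $\mathbf C_{n+1}$. By a *point* of $X$ we mean a point $x$, not necessarily closed, of a specified unmarked vertex $X_i$. Write $\bar x$ for its reduced closure, and put $\dim x=\dim\bar x$.

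*First choice.* A *system* $\rho$ on $X$ is a resolution $R_x\to\bar x$ for every point $x$, such that each arrow $\varphi$ between unmarked vertices lifts to morphisms $R_x\to R_{\varphi(x)}$. Such a lift is prescribed at the generic point of $R_x$, so it is unique. In particular, lifts are compatible with composition. Let $\mathrm{Sys}$ be the category of pairs $(X,\rho)$. Its morphisms are the morphisms of diagrams whose components between unmarked vertices lift in the same way.

Suppose we are given finitely many morphisms, possibly none, from $X$ to diagrams equipped with systems. Then $X$ has a system for which all of them lift. Indeed, treat the vertices of $X$ in an order in which the target of each arrow precedes its source. At a point $x$, we need finitely many rational maps $\bar x\dashrightarrow R_{\varphi(x)}$, whose targets are already chosen, to become morphisms on $R_x$. The closure of their joint graph is proper and birational over $\bar x$, and we take $R_x$ to be a resolution of it, by (H1).

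Hence $\mathrm{Sys}\to\mathrm{Diag}(\mathbf C_{n+1})$ satisfies the dual hypotheses of (1.4).

*Second choice.* Let $\Sigma=(\Sigma_i)$ be a finite set of points of $X$ that is stable under the arrows between unmarked vertices. For each unmarked vertex put
$$R_i=\coprod_{x\in\Sigma_i}R_x,\qquad Y_i=\bigcup_{x\in\Sigma_i,\ \dim x<n}\bar x,\qquad W_i=R_i\times_{X_i}Y_i,$$
with $Y_i$ reduced. Call $\Sigma$ a *support* if each $(R_i,Y_i)$ is a presentation of $X_i$.

Every sufficiently large stable finite set is a support. Indeed, $X_i$ has finitely many points of dimension $n$. The disjoint union of their resolutions is isomorphic to $(X_i)_{red}$ outside a closed subset $B_i\subset X_i$ of dimension $<n$. It suffices that $\Sigma_i$ contain these points and the generic points of $B_i$.

Since the diagram has finitely many arrows, every finite set of points therefore lies in a support. Consider the triples $t=(X,\rho,\Sigma)$, with the morphisms of $\mathrm{Sys}$ whose components between unmarked vertices respect the supports. By what we have just seen, the forgetful functor from triples to $\mathrm{Sys}$ satisfies the hypotheses of (1.4).

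*Definition of $G^+$.* To a triple $t$ we attach three diagrams.

- $Q(t)$ is the diagram of squares equal to $(W_i,R_i;Y_i,X_i)$ at each unmarked vertex, and to the constant square $X_i$ at each marked vertex.
- $Q^\circ(t)$ is the diagram of spans obtained from $Q(t)$ by removing the final corner $X_i$.
- $S(t)$ is obtained from $Q^\circ(t)$ by marking each $R_i$.

These diagrams are well defined and functorial in $t$, because lifts are unique, $\dim\varphi(x)\le\dim x$, and no arrow leads from a marked vertex to an unmarked one. The diagram $S(t)$ lies in $\mathbf C_n$, so $\mathbf sG\,S(t)$ is defined, the simple being taken in the direction of the spans.

A morphism of triples over the identity of $X$ is a morphism of presentations at each unmarked vertex, and the identity at each marked one. By (2.3.2), the functor $t\mapsto\mathbf sG\,S(t)$ inverts it. Applying (1.4) twice, we obtain a functor $G^+$ on $\mathrm{Diag}(\mathbf C_{n+1})$, depending functorially on $G$, with a natural isomorphism
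$$G^+(X)\cong\mathbf sG\,S(X,\rho,\Sigma).$$

Triples restrict along a change of type, and a triple on $\mathrm{tot}(f)$ is the same thing as a morphism of triples over $f$. The construction $S$ commutes with both operations. So $G^+$ inherits (type) and (tot) from $G$, and it is a rectified functor.

**(2.3.4) Comparison with restriction.** Let $m$ be $n$ or $n+1$, and let $H$ be a theory on $\mathbf C_m$ whose restriction to $\mathbf C_n$ is $G$. If $X$ lies in $\mathbf C_m$, then so does $Q(t)$, since $\dim R_i\le\dim X_i$. We obtain morphisms
$$H(X)\xrightarrow{\ \varepsilon\ }\mathbf sH\,Q^\circ(t)\longleftarrow\mathbf sH\,S(t)\cong G^+(X).$$
The first is invertible by (Aug), together with (T3) at the unmarked vertices and (1.2)(1) at the marked ones. The second is invertible by (T2). Both are natural in $t$ and in $H$. By (1.4), the cases $m=n$ and $m=n+1$ give natural isomorphisms
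$$G^+|_{\mathbf C_n}\cong G,\qquad (H|_{\mathbf C_n})^+\cong H.$$
To prove $(\mathrm{Ext}_n)$, it only remains to check that $G^+$ is a theory.

**(2.3.5) $G^+$ is a theory.** Condition (T1) holds because $G^+|_{\mathbf C_n}\cong G$.

*Condition* (T2). Let $T$ be smooth of dimension $\le n$. On the diagram $T\to[T]$, take $\Sigma$ to be the set of generic points of $T$, and choose a system with $R_x=\bar x$ for $x\in\Sigma$. Then $G^+([T])\to G^+(T)$ is induced by
$$\big([T]\leftarrow Y=Y\big)\longrightarrow\big([T]=[T]=[T]\big),$$
where $Y$ is the union of the components of dimension $<n$. It is invertible by (1.2)(1) and (1.2)(2).

*Condition* (T3). Let $(Z',X';Z,X)$ be a distinguished square of schemes of dimension $\le n$, with $f:X'\to X$. Identify $U=(X-Z)_{red}$ with $(X'-Z')_{red}$. We choose a triple adapted to this square.

Take a system on the diagram $Z'\to Z$. For $x\in U$, let $R_x$ resolve the closure of $x$ in $X'$. Since $f$ is proper, $R_x$ also resolves the closure of $x$ in $X$. Using the same $R_x$ in both vertices that contain $x$, we get a system on the square.

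Next take finite sets $\Sigma_{Z'}\subset Z'$, $\Sigma_Z\subset Z$ and $\Sigma_U\subset U$ with $f(\Sigma_{Z'})\subset\Sigma_Z$, and put
$$\Sigma_{X'}=\Sigma_{Z'}\sqcup\Sigma_U,\qquad\Sigma_X=\Sigma_Z\sqcup\Sigma_U.$$
Choose them large enough that this is a support and that $Y_{Z'}$ contains the boundary $\overline U-U$ of $U$ in $X'$. This is possible because the boundary has dimension $<n$. Since $f$ is closed, $Y_Z$ then contains the boundary of $U$ in $X$.

By (1.2)(4), it suffices to show that $G$ is acyclic on the three squares formed by the $Y$'s, the $W$'s and the $[R]$'s.

*The $Y$'s.* The condition on the boundaries gives equalities of sets
$$Y_X\cap Z=Y_Z,\qquad Y_{X'}\cap Z'=Y_{Z'},$$
and by construction $Y_X\cap U=Y_{X'}\cap U$. So $(Y_{Z'},Y_{X'};Y_Z,Y_X)$ is distinguished, and (T3) for $G$ applies.

*The $W$'s.* Put $R_U=\coprod_{x\in\Sigma_U}R_x$, so that $R_X=R_Z\sqcup R_U$ and $R_{X'}=R_{Z'}\sqcup R_U$. Let $N\subset R_U$ be the closed set of points that do not lie over $U-Y_X$. The condition on the boundaries gives equalities of sets
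$$W_X=W_Z\sqcup N,\qquad W_{X'}=W_{Z'}\sqcup N,$$
and the map between the two copies of $N$ is induced by the identity of $R_U$. All four schemes are proper over $X$. So $(W_{Z'},W_{X'};W_Z,W_X)$ is distinguished, and (T3) for $G$ applies again.

*The $[R]$'s.* In the diagram
$$\begin{array}{ccccc}[\emptyset]&\to&[R_{Z'}]&\to&[R_Z]\\ \downarrow&&\downarrow&&\downarrow\\ {}[R_U]&\to&[R_{Z'}\sqcup R_U]&\to&[R_Z\sqcup R_U],\end{array}$$
the left and outer squares are blow-up squares, with centres $R_{Z'}$ and $R_Z$. By (T1) and (1.2)(3), $G$ is acyclic on the right square.

This proves $(\mathrm{Ext}_n)$, and with it Theorem (2.2). ∎

**(2.4) Corollary.** *Let $F'$ and $G'$ be rectified functors on $\mathbf{Sch}$ satisfying* (D). *Every morphism between their restrictions to $\mathbf{Sm}$ extends uniquely to a morphism $F'\to G'$, and an isomorphism extends to an isomorphism. In particular, the extension in* (2.2) *is unique up to a unique isomorphism that is the identity on $\mathbf{Sm}$.*

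*Proof.* Restriction is fully faithful, by (2.2). ∎

The theorem of the introduction is the case $\mathbf D=C^b(\mathbf A)$. Here $\mathbf s(A\to C\leftarrow B)$ is the simple complex of the difference map $A\oplus B\to C$. Property (Aug) holds because the simple of a square is a shift of the cone of its augmentation. As in [GN1], the extension is understood together with its values on diagrams. These give a meaning to the simple complex in the descent condition, and uniqueness is that of (2.4).

**(2.5) Variants.** Passing to $\mathbf D^{op}$ gives the homological form of (2.2) and (2.4).

The application to motives in [GN1, §5] uses the criterion with $\mathbf{Sm}$ replaced by smooth projective schemes and $\mathbf{Sch}$ by proper schemes. The same proof applies. Chow's lemma and resolution by blow-ups allow every $R_x$ to be chosen projective, and the blow-ups in (2.3.2) preserve projectivity.

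## References

[B] A. Burke, *The dual complex and RC-invariant functors*, arXiv:2610.30608.

[GN1] F. Guillén, V. Navarro Aznar, *Un critère d'extension d'un foncteur défini sur les schémas lisses*, arXiv:alg-geom/9505008.

[GN2] F. Guillén, V. Navarro Aznar, *Un critère d'extension des foncteurs définis sur les schémas lisses*, Publ. Math. IHÉS 95 (2002), 1–91.

[H] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964), 109–326.

[HC] F. Guillén, V. Navarro Aznar, P. Pascual Gainza, F. Puerta, *Hyperrésolutions cubiques et descente cohomologique*, Lecture Notes in Math. 1335, Springer, 1988.

[K] J. Kuijper, *A descent principle for compactly supported extensions of functors*, arXiv:2204.08968.

[M] T. Murayama, *Injectivity theorems and cubical descent for schemes, stacks, and analytic spaces*, arXiv:2406.10800.

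[PR] P. Pascual, L. Rubió Pons, *Algebraic K-theory and cubical descent*, arXiv:0706.2257.

[V1] V. Voevodsky, *Homotopy theory of simplicial sheaves in completely decomposable topologies*, J. Pure Appl. Algebra 214 (2010), 1384–1398.

[V2] V. Voevodsky, *Unstable motivic homotopy categories in Nisnevich and cdh-topologies*, arXiv:0805.4576.
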